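\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\veps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\title{A short proof that surface diffeomorphisms have tight quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of de Carvalho and Paternain, collapsing the zero-entropy
continua of a $C^{1+\alpha}$ diffeomorphism of a closed surface produces a
tight homeomorphism of a generalized cactoid, and the fibers of the
collapse carry zero entropy. A short proof is given. It rests on the
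variational principle, applied to a Cartesian power of the map, and on
the stable and unstable arcs of five points.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism is \emph{tight} when no continuum other than a point has
zero entropy in both directions of time. De Carvalho and
Paternain~\cite{dCP} discovered that every $C^{1+\alpha}$ surface
diffeomorphism becomes tight once its zero-entropy continua are collapsed,
provided the surface is allowed to acquire singularities. This article
gives a simpler proof of their theorem, in its full generality.

The difficulty is to show that a limit of zero-entropy continua has zero
entropy. In~\cite{dCP} this takes two steps. First, a measure of positive
entropy is extracted from a continuum of positive entropy by means of
invariant measures on the space of compact sets, Pliss's lemma and
Misiurewicz's construction. Next, Pesin sets and Katok's closing lemma are
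used to surround typical points by rectangles with sides on the invariant
manifolds of periodic saddles, whose homoclinic intersections give entropy
to any continuum crossing a side. Tightness of the quotient is then
deduced from the proof of Bowen's inequality for factor maps~\cite{Bo}.

The equivalence relation, the plan of playing a measure against a
rectangle, and the identification of the quotient space through~\cite{RS}
are all retained from~\cite{dCP}. The arguments that carry out the plan are
replaced. The measure now comes from one application of the variational
principle to $f\times\dots\times f$. The rectangle is bounded by stable and
unstable arcs of typical points and is found by the pigeonhole principle,
so that neither periodic orbits nor any uniformity, continuity or
measurability of the family of arcs is needed. The two steps are linked by
a consequence of Katok's entropy formula, which also yields tightness. No
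result of~\cite{dCP} is assumed.

Several related works and ideas should be mentioned. Rectangles built on
periodic saddles were developed further by Buzzi, Crovisier and
Sarig~\cite[Proposition~2.19]{BCS}. With them, Crovisier,
Garc\'ia-Sassi, Lima and Tal~\cite[Theorem~3.1]{CGLT} show that a given
monotone semi-conjugacy is almost everywhere injective for each ergodic
hyperbolic measure with non-atomic image. Lemma~\ref{lem:five} below has
a similar conclusion, but applies before a quotient is known to exist; its
counting argument is in the spirit of Moore's triod theorem~\cite{Mo}.
Lemma~\ref{lem:power} takes the place of~\cite[Lemma~4]{dCP}. It belongs to
the circle of relative variational principles~\cite{LW,DS}, and its proof
is an instance of the familiar tensor power trick. The one-point case of
Lemma~\ref{lem:stable} is found in~\cite{AM}. Tight factors of a different
kind, for homeomorphisms in relative pseudo-Anosov isotopy classes, are
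constructed in~\cite{GT}.

\smallskip
Section~\ref{sec:back} contains the definitions, the statements and the
four classical results to be quoted, and Section~\ref{sec:example} a
guiding example. The main theorem is proved in Section~\ref{sec:proof},
except for two lemmas on compact metric spaces, which are left to
Section~\ref{sec:lemmas}. Section~\ref{sec:lsc} records a by-product of
the method and Section~\ref{sec:further} raises two questions.

\section{Background and statement of results}
\label{sec:back}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$ and put
$d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$. For a compact set $K\subset X$, let
$s(n,\veps,K)$ be the largest size of an \emph{$(n,\veps)$-separated}
subset of $K$, that is, of a subset whose distinct points are at
$d_n$-distance greater than $\veps$. Following Bowen~\cite{Bo}, set
\[
h(f,K)=\sup_{\veps>0}\,\limsup_{n\to\infty}\frac1n\ln s(n,\veps,K).
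\]
The topological entropy of $f$ is $h(f)=h(f,X)=h(f^{-1},X)$, and the
entropy \emph{carried} by $K$ is $h_\pm(K)=\max\{h(f,K),h(f^{-1},K)\}$.

The non-empty compact subsets of $X$, with the Hausdorff distance, form a
compact metric space $\cK$. The \emph{continua} (connected members of
$\cK$) form a closed subset of it. A set is \emph{non-degenerate} if it has
at least two points.

\begin{Definition}
The map $f$ is \emph{tight} if each continuum $C$ with $h_\pm(C)=0$ is a
point. Two points are \emph{zero-entropy equivalent}, written $x\sim y$,
if some continuum $C$ with $h_\pm(C)=0$ contains them both.
\end{Definition}

In a locally connected continuum, consider a point $p$ which is not a cut
point and does not have arbitrarily small neighborhoods with one-point
boundary. Its \emph{link} consists of the points that no third point
separates from $p$.

\begin{Definition}
A \emph{generalized cactoid} is the result of identifying finitely many
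pairs of points in a locally connected continuum whose links are closed
surfaces, only finitely many of them different from the sphere. A single
point is allowed.
\end{Definition}

Throughout, $M$ is a closed connected surface, orientable or not, and
$\alpha>0$. The theorem to be proved is

\begin{Theorem}[de Carvalho--Paternain]
\label{thm:main}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $M$. There are a generalized
cactoid $M_\sim$, a tight homeomorphism $g$ of $M_\sim$ and a continuous
surjection $\pi\colon M\to M_\sim$ such that $\pi\circ f=g\circ\pi$ and
every fiber of $\pi$ carries zero entropy.
\end{Theorem}

The fibers will be the zero-entropy equivalence classes, which are
described by

\begin{Theorem}[de Carvalho--Paternain]
\label{thm:closed}
For $f$ as above, $\sim$ is an $f$-invariant equivalence relation, closed
in $M\times M$ (that is, upper semi-continuous). Its classes are continua
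carrying zero entropy.
\end{Theorem}

At almost no extra cost, the argument also gives

\begin{Theorem}
\label{thm:lsc}
For $f$ as above, $h_\pm$ is a lower semi-continuous function on the space
of continua of $M$.
\end{Theorem}

All measures below are invariant Borel probabilities, and $h_\mu(f)$ is
the measure theoretic entropy. A set, measurable or not, is \emph{null} if
it has outer measure zero. For $K\subset X$ define
\[
W^s(K)=\{x\in X\mid d(f^nx,f^ny)\to0\text{ as }n\to+\infty
\text{ for some }y\in K\}.
\]
Define $W^u(K)$ likewise with $f^{-1}$, and put $W(K)=W^s(K)\cup W^u(K)$.
Braces are omitted when $K$ is a point. Observe that the sets $W^s(x)$
partition $X$, as do the sets $W^u(x)$, and that $x\in W(K)$ if and only
if $W(x)$ meets $K$.

Besides elementary properties of entropy~\cite{Wa} and of
continua~\cite{Na}, the following results are used.
\begin{enumerate}[a)]
\item \emph{The variational principle} \cite[Corollary~8.6.1]{Wa}. For a
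homeomorphism of a compact metric space, $h(f)$ is the supremum of
$h_\mu(f)$ over the ergodic measures $\mu$.

\item \emph{Katok's entropy formula} \cite[Theorem~1.1]{Ka}. In the same
setting let $\mu$ be ergodic, let $0<c<1$, and let $N(n,\veps,c)$ be the
least number of closed $d_n$-balls of radius $\veps$ whose union has
measure at least $c$. Then
\[
h_\mu(f)=\lim_{\veps\to0}\limsup_{n\to\infty}\frac1n\ln N(n,\veps,c).
\]

\item \emph{The stable manifold theorem.} Let $f$ be a $C^{1+\alpha}$
diffeomorphism of $M$ and $\mu$ an ergodic measure with $h_\mu(f)>0$.
Ruelle's inequality~\cite{Ru1}, for $f$ and $f^{-1}$, shows that $\mu$ has
one positive and one negative Lyapunov exponent. Hence~\cite{Pe,Ru2},
$\mu$-almost every $x$ is an interior point of two $C^1$ arcs, transverse
at $x$, one contained in $W^s(x)$ and the other in $W^u(x)$.

\item \emph{The Roberts--Steenrod theorem} \cite{RS}. The quotient of $M$ by
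a closed equivalence relation whose classes are continua is a generalized
cactoid.
\end{enumerate}

\section{An example}
\label{sec:example}

Let $f$ be a linear Anosov map of the torus with expanding eigenvalue
$\lambda>1$. Area is an ergodic measure of entropy $\ln\lambda$. A
non-degenerate continuum $K$ has a non-degenerate subcontinuum inside a
small parallelogram with sides along the eigendirections. At least one of
its two projections to the sides is a non-degenerate interval, so $W(K)$
contains a strip of positive area. By Lemma~\ref{lem:stable} below this
forces $h_\pm(K)\ge\ln\lambda$, and so $f$ is tight.

This suggests detecting the entropy of $K$ by the measure of $W(K)$. For a
general diffeomorphism the measure may live on a Cantor set, whose stable
and unstable arcs leave gaps in which a continuum can hide. It turns out
to be enough that these gaps stay away from typical points.

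\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:closed}}
\label{sec:proof}

Here is the plan. A continuum $K$ will be called negligible if $W(K)$ is
null for all ergodic measures of positive entropy. Zero-entropy continua
are negligible. A negligible continuum avoids the stable and unstable arcs
of almost every point, and these arcs fence typical points in, so
non-degenerate limits of negligible continua cover only a null set. On the
other hand, if one of these limits carried entropy, they would cover a set
of full measure for some ergodic measure of positive entropy.

The first and last assertions come from the next two lemmas, proved in
Section~\ref{sec:lemmas}. In both, $f$ is a homeomorphism of a compact
metric space $X$.

\begin{Lemma}
\label{lem:stable}
If $\mu$ is ergodic and $K\in\cK$ satisfies $h_\pm(K)<h_\mu(f)$, then
$W(K)$ is $\mu$-null.
\end{Lemma}

For a closed family $\cC\subset\cK$, let $Y(\cC)$ be the union of its
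non-degenerate members. This set is $\sigma$-compact, since for each $n$
the members of diameter at least $1/n$ have compact union. The family is
\emph{invariant} if $\{f(K)\mid K\in\cC\}=\cC$.

\begin{Lemma}
\label{lem:power}
Assume $h(f)<\infty$ and let $\cC\subset\cK$ be closed and invariant. If
$h_\pm(K)>0$ for some $K\in\cC$, then there is an ergodic measure $\mu$
with $h_\mu(f)>0$ and $\mu(Y(\cC))=1$.
\end{Lemma}

For the rest of this section $f$ is a $C^{1+\alpha}$ diffeomorphism of
$M$. Being Lipschitz, it has finite entropy. Let $\cE$ be the set of its
ergodic measures of positive entropy.

\begin{Definition}
A continuum $K\subset M$ is \emph{negligible} if $W(K)$ is $\mu$-null for
every $\mu\in\cE$. The family of negligible continua is denoted by $\cN$.
\end{Definition}

Since $W(f(K))=f(W(K))$, the family $\cN$ and its closure
$\ol\cN\subset\cK$ are invariant. Since $W(K\cup L)=W(K)\cup W(L)$, the
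union of two intersecting members of $\cN$ is in $\cN$.

Let $Q=[-1,1]^2$. A \emph{box} is a smooth embedding $\phi\colon Q\to M$.
It is \emph{adapted} to $x$ if there are continuous functions
$\sigma,\tau\colon[-1,1]\to(-1,1)$ with
\[
x\in\{\phi(\sigma(v),v)\mid |v|\le1\}\subset W^s(x),\qquad
x\in\{\phi(u,\tau(u))\mid |u|\le1\}\subset W^u(x).
\]
Fix a finite atlas, and let $\cB$ be the countable set of boxes
$\psi^{-1}\circ A$, where $\psi$ is a chart of the atlas and $A$ is an
invertible affine map with rational coefficients. Every point $x$ as in c)
has arbitrarily small adapted boxes in $\cB$. Indeed, in a chart, take
affine coordinates centered at $x$ whose vertical and horizontal axes are
tangent to the stable and unstable arcs. After sufficient magnification,
subarcs through $x$ are $C^1$-close to the axes across $[-2,2]^2$, and this
persists when the affine map is replaced by a nearby rational one.

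\begin{Lemma}
\label{lem:five}
$\mu(Y(\ol\cN))=0$ for every $\mu\in\cE$.
\end{Lemma}

\begin{proof}
Suppose this fails for some $\mu\in\cE$. Choose a countable dense subfamily
$\cD\subset\cN$. The set $Z=\bigcup_{D\in\cD}W(D)$ is null. Almost every
$x\in Y(\ol\cN)\setminus Z$ lies on a non-degenerate $K_x\in\ol\cN$ and has
an adapted box in $\cB$ whose image is too small to contain $K_x$. As $\cB$
is countable, one box $\phi$ serves for all the points of a non-null set
$G\subset Y(\ol\cN)\setminus Z$.

Each $W(x)$ is null, by Lemma~\ref{lem:stable} with $K=\{x\}$. So points
$x_1,\dots,x_5\in G$ can be chosen successively with $x_j\notin W(x_i)$
for $i<j$. Let $\sigma_i,\tau_i$ be the functions belonging to $x_i$ in the
box $\phi$. The sets $W^s(x_i)$ are pairwise disjoint, so no two of the
$\sigma_i$ agree anywhere, and by continuity these five functions are
totally ordered by strict pointwise inequality. The same holds for the
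$\tau_i$. At most four indices are first or last in one of the two orders.
A remaining index $k$ satisfies
\[
\sigma_p<\sigma_k<\sigma_q,\qquad \tau_r<\tau_k<\tau_t
\]
for suitable $p,q,r,t$. Therefore $x_k$ lies in the open subset of $M$
\[
V=\{\phi(u,v)\mid (u,v)\in Q,\ \ \sigma_p(v)<u<\sigma_q(v),\ \
\tau_r(u)<v<\tau_t(u)\}.
\]
At a boundary point of $V$ one of the four inequalities becomes an
equality, so $\partial V\subset\bigcup_i W(x_i)$.

Now $K_{x_k}$ meets both of the open sets $V$ and $M\setminus\phi(Q)$.
Hence so does some $D\in\cD$. Being connected, $D$ meets $\partial V$, and
thus meets some $W(x_i)$. This means that $x_i\in W(D)\subset Z$, contrary
to $x_i\in G$.
\end{proof}

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:closed}.}
Let $\cZ$ be the family of continua carrying zero entropy.
Lemma~\ref{lem:stable} gives $\cZ\subset\cN$. Lemma~\ref{lem:power} for
$\cC=\ol\cN$, together with Lemma~\ref{lem:five}, gives
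$\ol\cN\subset\cZ$. Thus
\begin{equation}
\label{eq:key}
\cZ=\cN=\ol\cN .
\end{equation}
So $\cZ$ is compact and invariant, contains all one-point sets, and
contains the union of any two of its members that intersect. It follows
that $\sim$ is an invariant equivalence relation. If $x_n,y_n\in C_n\in\cZ$,
$x_n\to x$ and $y_n\to y$, then a limit point of the sequence $C_n$ is a
member of $\cZ$ containing $x$ and $y$. Hence $\sim$ is closed.

Finally, let $E$ be the class of $x$, now known to be compact. Take a dense
sequence $y_n$ in $E$ and continua $C_n\in\cZ$ containing $x$ and $y_n$. The
sets $C_1\cup\dots\cup C_n$ belong to $\cZ$, lie in $E$ and converge to
$E$. Therefore $E\in\cZ$.\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:main}.}
Let $\pi\colon M\to M_\sim$ be the quotient by $\sim$. By
Theorem~\ref{thm:closed} and d), $M_\sim$ is a generalized cactoid (in
particular, compact and metrizable), $f$ induces a homeomorphism $g$ of it,
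and the fibers carry zero entropy. It remains to see that $g$ is tight.

The union of the non-degenerate fibers is $Y=Y(\cZ)$. The closed map $\pi$
restricts to a homeomorphism between the invariant Borel sets
$M\setminus Y$ and $M_\sim\setminus\pi(Y)$. For $\mu\in\cE$,
Lemma~\ref{lem:five} gives $\mu(Y)=0$, so $\pi$ is an isomorphism from
$(f,\mu)$ to $(g,\pi_*\mu)$. In particular $\pi_*\mu$ is ergodic and has
positive entropy.

Let $C\subset M_\sim$ be a continuum carrying zero entropy under $g$. Then
$K=\pi^{-1}(C)$ is a continuum, because $\pi$ is closed and has connected
fibers. For every $\mu\in\cE$, Lemma~\ref{lem:stable} applied to $g$ shows
that $W(C)$ is $\pi_*\mu$-null. By uniform continuity
$W(K)\subset\pi^{-1}(W(C))$, so $W(K)$ is $\mu$-null. Thus $K\in\cN$, and
$K$ carries zero entropy by~\eqref{eq:key}. It therefore lies in a single
class, and $C$ is a point.\qed

\section{Proofs of Lemmas~\ref{lem:stable} and~\ref{lem:power}}
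\label{sec:lemmas}

\noindent
\emph{Proof of Lemma~\ref{lem:stable}.}
Since $h_\mu(f^{-1})=h_\mu(f)$, it is enough to treat $W^s(K)$. Suppose
its outer measure exceeds some $c\in(0,1)$, and let $\veps>0$. The compact
sets
\[
A_k=\{x\in X\mid\text{there is }y\in K\text{ with }
d(f^jx,f^jy)\le\veps\text{ for all }j\ge k\}
\]
increase with $k$ and cover $W^s(K)$, so $\mu(f^k(A_k))=\mu(A_k)>c$ for
some $k$. Let $E$ be a maximal $(n+k,\veps)$-separated subset of $K$. Each
$y\in K$ is within $d_{n+k}$-distance $\veps$ of $E$, so the closed
$d_n$-balls of radius $2\veps$ about the points of $f^k(E)$ cover
$f^k(A_k)$. Hence $N(n,2\veps,c)\le s(n+k,\veps,K)$ for all $n$, and
\[
\limsup_{n\to\infty}\frac1n\ln N(n,2\veps,c)\le h(f,K).
\]
As $c$ does not depend on $\veps$, Katok's formula gives
$h_\mu(f)\le h(f,K)$, a contradiction.\qed

\medskip\noindent
\emph{Proof of Lemma~\ref{lem:power}.}
Choose an integer $m$ with $m\,h_\pm(K)>h(f)$. Let
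$F=f\times\dots\times f$ act on $X^m$ with the maximum metric. Since $\cC$
is compact and invariant, so is the set
\[
R=\bigcup_{L\in\cC}L^m\subset X^m .
\]
It contains $K^m$, and the $m$-th power of an $(n,\veps)$-separated set is
$(n,\veps)$-separated. Applying this to $f$ and to $f^{-1}$ gives
$h(F|_R)\ge m\,h_\pm(K)>h(f)$. By the variational principle, $R$ carries an
ergodic measure $\nu$ with $h_\nu(F)>h(f)$.

On the diagonal $\Delta=\{(x,\dots,x)\mid x\in X\}$ the map $F$ is
conjugate to $f$. So $\nu$ cannot be concentrated on $\Delta$, and
$\nu(\Delta)=0$ by ergodicity. All coordinates of a point of
$R\setminus\Delta$ lie on a non-degenerate member of $\cC$. Hence each of
the marginals $\mu_1,\dots,\mu_m$ of $\nu$, which are ergodic for $f$, gives
full measure to $Y(\cC)$. Moreover,
\[
h_\nu(F)\le h_{\mu_1}(f)+\dots+h_{\mu_m}(f),
\]
because $h_\nu(F)$ can be computed with product partitions and the entropy
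of a join of partitions is at most the sum of their entropies. So some
marginal has entropy at least $h_\nu(F)/m>0$.\qed

\medskip
This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:closed}.

\section{Proof of Theorem~\ref{thm:lsc}}
\label{sec:lsc}

Fix $a\ge0$. In the definition of $\cN$, replace $\cE$ by the set $\cE_a$ of
ergodic measures of entropy greater than $a$, and call the resulting family
$\cN_a$. By Lemma~\ref{lem:stable}, it contains every continuum with
$h_\pm\le a$. The proof of Lemma~\ref{lem:five}, unchanged, shows that
$\mu(Y(\ol{\cN_a}))=0$ for all $\mu\in\cE_a$.

Suppose some $K\in\ol{\cN_a}$ had $h_\pm(K)>a$. In the proof of
Lemma~\ref{lem:power}, with $\cC=\ol{\cN_a}$, the measure $\nu$ could then be
chosen with $h_\nu(F)>\max\{h(f),ma\}$. One of its marginals would belong
to $\cE_a$ and give full measure to $Y(\ol{\cN_a})$, which is impossible.
So the continua with $h_\pm\le a$ are exactly the members of the closed
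family $\ol{\cN_a}$.\qed

\section{Problems for further research}
\label{sec:further}

\begin{enumerate}[a)]
\item Differentiability enters only through the finiteness of $h(f)$ and
the stable and unstable arcs of Section~\ref{sec:back}\,c). The first of
these is available for $C^1$ diffeomorphisms. Does Theorem~\ref{thm:main}
hold for them?
\item Collapsing continua whose entropy is below a positive threshold was
suggested in~\cite{dC}. By Theorem~\ref{thm:lsc} and the proof of
Theorem~\ref{thm:closed}, the continua with $h_\pm\le a$ define a closed
equivalence relation with connected classes, and hence a generalized
cactoid, for each $a\ge0$. How does this space change as $a$ grows?
\end{enumerate}

\end{document}
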